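\documentclass[aps,preprint,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Radiative Spectrum and Long-Lived Tracks of the Electroweak Vector Quintuplet at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the LHC limits on a spin-1 dark matter candidate in the real quintuplet of $SU(2)_L$ with zero hypercharge. We obtain its one-loop mass splitting in closed form. The splitting is finite, does not depend on the renormalization scale or on the Higgs-portal coupling, and tends to $166$~MeV at large mass, contrary to the decreasing curve used in earlier work. We also derive a sum rule that gives the NLO+NLL production cross section from the tabulated wino cross sections. Combined with the existing disappearing-track recast, these results exclude the radiative spectrum of the model for $150~\mathrm{GeV}<M_V<660~\mathrm{GeV}$, whereas the previous exclusion ended at $240$--$300$~GeV and required a small portal coupling. For detector-stable charged states we bound the signal in the new ATLAS time-of-flight search from below, assuming that the efficiency at fixed velocity and direction does not fall with mass. This excludes masses up to $1.4$~TeV when the doubly charged state is short-lived, and up to $1.1$~TeV whatever its lifetime. The highest mass previously excluded at any lifetime was $1080$~GeV.
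\end{abstract}

\maketitle

\section{Introduction}

One of the most economical ways to add dark matter to the Standard Model (SM) is a single electroweak multiplet with a stable neutral member~\cite{MDM}. For heavy scalars and fermions with $Y=0$, gauge loops place the singly charged member about $166$~MeV above the neutral one. Heavy-particle effective theory explains why the two spins give the same value~\cite{HillSolon}. The charged state then travels centimetres and can be sought as a disappearing track~\cite{Ostdiek,BPRZ}.

For spin 1 the literature does not agree on the splitting. A renormalizable triplet model gives $168$~MeV~\cite{Abe}, and an effective triplet model gives $217$~MeV~\cite{Triplet}. For the quintuplet introduced in Ref.~\cite{Quint}, the splitting was reported to decrease monotonically with the mass $M_V$.

The strongest collider limits on the quintuplet known to us are those of Hern\'andez-Pinto, Escalona and Zerwekh~\cite{HEZ}, who recast the ATLAS Run-2 disappearing-track search~\cite{ATLASDT} with a leading-order (LO) normalization. They exclude masses up to $1080$~GeV at the most favourable lifetime. For the spectrum of the model itself they use the decreasing splitting. Their exclusion then ends at $240$--$300$~GeV for a portal coupling $\lambda_{HV}=0.01$ and disappears for $\lambda_{HV}=1$. They leave open the region below the pion threshold, which is the domain of searches for heavy stable charged particles~\cite{ATLASdEdx,CMS,ATLASToF}.

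In this work we recompute the splitting and show that it stays above the pion threshold at large mass. We then relate quintuplet production exactly to scalar and fermion production. This provides the higher-order normalization, and lets us transfer the December 2026 ATLAS time-of-flight limit~\cite{ATLASToF} to the quintuplet. We have not simulated events. All numbers follow from the formulas below and from published results.

Section~\ref{sec:model} presents the model and its spectrum, and Sec.~\ref{sec:pheno} the lifetimes. Section~\ref{sec:methods} develops and tests the method. The limits are given in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conc} concludes.

\section{The model}\label{sec:model}

The field $V_\mu\sim(\mathbf 5,0)$ is real and has components of charge $Q=0,\pm1,\pm2$. As in Refs.~\cite{Quint,HEZ}, the non-minimal coupling to the gauge field strength is $\kappa=0$, so that
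\begin{equation}
\mathcal L=\mathcal L_{\rm SM}-\tfrac14V_{\mu\nu}^\dagger V^{\mu\nu}+\tfrac12m_V^2V_\mu^\dagger V^\mu+\frac1\xi|D_\mu V^\mu|^2+\frac{\lambda_{HV}}2\Phi^\dagger\Phi\,V_\mu^\dagger V^\mu+\mathcal L_4 .
\label{eq:L}
\end{equation}
Here $V_{\mu\nu}=D_\mu V_\nu-D_\nu V_\mu$, and $\mathcal L_4$ contains the $SU(2)_L$-invariant quartic terms. All components have the tree-level mass $M^2\equiv M_V^2=m_V^2+\lambda_{HV}v^2/2$.

We write $\zeta=-\xi/2$. The range $1/\xi\in[-10,-3/2]$ of Ref.~\cite{HEZ} is $\zeta\in[1/20,1/3]$, and its benchmark is $\zeta=0.1$. For finite $\zeta$ the propagator has an extra spin-0 pole of negative norm at $k^2=\zeta M^2$. Following Refs.~\cite{Quint,HEZ}, we keep the real part of the self-energy and do not count this pole as a final state. The pure Proca theory, $1/\xi=0$, has no such pole and is also covered below.

\subsection{One-loop self-energy}

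The portal coupling is the identity in isospin space. The loop generated by $\mathcal L_4$ involves only degenerate $V$ propagators, so it is also proportional to the identity. Neither contributes to the splitting at one loop. The gauge loops give
\begin{equation}
\delta M_Q^2=\frac{g^2}{16\pi^2}\Big\{(6-Q^2)F(M_W)+Q^2\big[c_W^2F(M_Z)+s_W^2F(0)\big]\Big\},
\label{eq:dM}
\end{equation}
where $F(m)$ is the on-shell self-energy of a unit charge coupled to one vector boson $A_\mu$ of mass $m$. Because $c_W^2M_Z^2=M_W^2$, \emph{any term of the form $a+bm^2$ in $F$ cancels from the splitting}.

For a unit charge the quadratic Lagrangian is $-V_\nu^\dagger K^{\nu\mu}V_\mu$, with $\Pi=iD$ and
\begin{equation}
K^{\nu\mu}=(\Pi^2-M^2)g^{\nu\mu}-\Pi^\mu\Pi^\nu+\zeta^{-1}\Pi^\nu\Pi^\mu .
\end{equation}
Expand $K=K_0+K_1+K_2$ in powers of $A$. The free inverse is
\begin{equation}
K_0^{-1}=\frac{g_{\mu\nu}-k_\mu k_\nu/M^2}{D_1}+\frac{k_\mu k_\nu/M^2}{D_\zeta},\qquad D_z=k^2-zM^2 .
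\label{eq:prop}
\end{equation}
Take a physical state with $p^2=M^2$, $\epsilon\cdot p=0$ and $\epsilon^2=-1$. Its mass shift is $\epsilon\,(K_2-K_1K_0^{-1}K_1)\,\epsilon$, with the two fields $A$ contracted.

Let $q$ be the momentum of $A$ and $k=p+q$. The $q^\alpha q^\beta$ part of the $A$ propagator drops out. Indeed, $q\cdot K_1=K_0(k)-K_0(p)$ and $K_0(p)\epsilon=0$ reduce it to an integrand odd in $q$. We may therefore use the Feynman gauge.

Define $y=\epsilon\cdot q$, $\omega=p\cdot q/M$ and $w=k/\zeta-p$. The vertex acting on $\epsilon$ is
\begin{equation}
J^{\alpha\nu}=(p+k)^\alpha\epsilon^\nu-y\,g^{\alpha\nu}+\epsilon^\alpha w^\nu .
\label{eq:J}
\end{equation}
In $d$ dimensions its two contractions are
\begin{align}
T&\equiv J^{\alpha\nu}J_{\alpha\nu}=-(p+k)^2-w^2+(d-2)y^2,\\
U&\equiv (J^{\alpha\nu}k_\nu)^2=M^2y^2-(k^2/\zeta-p\cdot k)^2 .
\end{align}
Using $D_1=q^2+2M\omega$ and $k^2/\zeta-p\cdot k=D_\zeta/\zeta-M\omega$, we find
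\begin{equation}
\frac{T-U/M^2}{D_1}+\frac{U/M^2}{D_\zeta}=-\frac{4M^2-\omega^2-(d-3)y^2}{D_1}-\frac{\omega^2-y^2}{D_\zeta}-1-\frac1\zeta .
\label{eq:X}
\end{equation}
The contact term $K_2$ supplies the numerator $1-d-1/\zeta$. Subtracting Eq.~\eqref{eq:X} from it gives
\begin{equation}
F(m)=\int\!\frac{d^dq}{i\pi^2}\frac1{q^2-m^2}\left[2-d+\frac{4M^2-\omega^2-(d-3)y^2}{D_1}+\frac{\omega^2-y^2}{D_\zeta}\right].
\label{eq:F}
\end{equation}

Introduce a Feynman parameter $x$, and set $r=m/M$ and
\begin{equation}
\delta_z=x^2-(1-z)x+(1-x)r^2,\qquad L_z=\Delta_{\rm UV}-\ln\frac{M^2|\delta_z|}{\mu^2},
\end{equation}
where $\Delta_{\rm UV}$ is the $\overline{\rm MS}$ pole. Under $\int_0^1dx$ the numerators become
\begin{equation}
1\to L_z,\qquad y^2\to-B_z,\qquad \omega^2\to B_z+M^2x^2L_z,\qquad B_z=\tfrac12M^2\delta_z(L_z+1).
\end{equation}
In the $D_1$ term, $B_1$ appears only as $(d-4)B_1=-M^2\delta_1$. Since $\delta_z$ is linear in $r^2$, all poles and all logarithms of $\mu$ have the form $a+bm^2$. Up to such terms, $F=M^2(f_P+f_\zeta)$ with
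\begin{equation}
f_P=4r^2\ln r-\int_0^1\!dx\,(4-x^2)\ln\delta_1,\qquad f_\zeta=-\int_0^1\!dx\,(\delta_\zeta+x^2)\ln|\delta_\zeta| .
\label{eq:fint}
\end{equation}

Both integrals follow from factorizing $\delta_z$ and integrating by parts. Dropping terms $a+br^2$ again, and taking $r<2$,
\begin{align}
f_P(r)&=-\frac r3(3+r^2)(4-r^2)^{3/2}\arccos\frac r2+\frac{r^4}3\big[(r^2-3)\ln r-1\big],\label{eq:fP}\\
f_\zeta(r)&=\frac{r^4}6+{\rm Re}\sum_\pm\Big(\tfrac23x_\pm^3-\tfrac12\sigma x_\pm^2+r^2x_\pm\Big)\ln\Big(1-\frac1{x_\pm}\Big).\label{eq:fz}
\end{align}
Here $\sigma=1-\zeta+r^2$, and $x_\pm$ are the roots of $x^2-\sigma x+r^2$. For $1/\xi=0$ the last term of Eq.~\eqref{eq:F} is absent, and so is $f_\zeta$.

\subsection{Mass splitting}

With $f=f_P+f_\zeta$ and $\alpha_2=g^2/4\pi$, Eq.~\eqref{eq:dM} gives $M_Q-M_0=Q^2\Delta m$, where
\begin{equation}
\Delta m=\frac{\alpha_2M}{8\pi}\Big[c_W^2f\Big(\frac{M_Z}M\Big)+s_W^2f(0)-f\Big(\frac{M_W}M\Big)\Big].
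\label{eq:split}
\end{equation}
This expression is finite and contains neither $\mu$, $\lambda_{HV}$ nor the quartic couplings.

At small $r$ we have $f_P=-4\pi r+\pi r^3/6+O(r^4\ln r)$, up to a multiple of $r^2$. The function $f_\zeta$ has no odd powers of $r$, and its first term beyond $a+br^2$ is $-r^4\ln r/(1-\zeta)$. Hence
\begin{equation}
\Delta m=\Delta_0\left[1+\frac{M_WM_Z}{24M^2}+O\Big(\frac{M_W^3}{M^3}\ln\frac M{M_W}\Big)\right],\qquad \Delta_0=\alpha_2M_W\sin^2\frac{\theta_W}2 .
\label{eq:limit}
\end{equation}
The value of $\Delta_0$ is $162$~MeV with $\alpha_2$ taken from $G_F$, and $167$~MeV with $\alpha(M_Z)=1/128$. We use the conventional $166$~MeV~\cite{MDM}.

Table~\ref{tab:split} lists values of Eq.~\eqref{eq:split}. At $M=300$~GeV the two ends of the range of $\zeta$ give $\Delta m/\Delta_0=1.013$ and $1.015$. For finite $\zeta$ the spin-0 pole distorts the result when $M<M_Z/(1-\sqrt\zeta)$, which is $133$~GeV at the benchmark. We make no claim in that region.

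\begin{table}[h]
\begin{tabular}{lcccc}
\hline\hline
$M_V$ [GeV] & 150 & 200 & 300 & 630\\
\hline
$1/\xi=0$ & 1.027 & 1.015 & 1.007 & 1.001\\
$1/\xi=-5$ & 1.060 & 1.033 & 1.013 & 1.002\\
\hline\hline
\end{tabular}
\caption{$\Delta m/\Delta_0$ for $M_W=80.37$~GeV and $M_Z=91.19$~GeV.}
\label{tab:split}
\end{table}

Equation~\eqref{eq:split} disagrees with the curves of Refs.~\cite{Quint,HEZ}, and we have not traced the origin of the difference. There is, however, an independent check on the limit~\eqref{eq:limit}. Giving mass $m$ to the field of a static charge changes its energy by $-\alpha m/2$, which yields $\Delta_0$ directly~\cite{MDM}. This is a long-distance effect, insensitive to spin and to short-distance couplings. The limit also agrees with the spin-1 result of Ref.~\cite{Abe}.\footnote{The asymptotic formula of Ref.~\cite{Triplet} is $5\Delta_0/4$. This factor results if the $k_\mu k_\nu$ terms of Eq.~\eqref{eq:prop} are omitted at $1/\xi=0$, since at $q=0$ one has $T=-5M^2$ but $T-U/M^2=-4M^2$.}

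\section{LLP Phenomenology: Disappearing and Stable Tracks}\label{sec:pheno}

\subsection{Disappearing tracks}

For $\Delta m>m_\pi$ the decay $V^\pm\to V^0\pi^\pm$ dominates, with $c\tau\simeq19$~mm at $\Delta m=166$~MeV~\cite{HEZ}. The state $V^{\pm\pm}$ lies $3\Delta m$ above $V^\pm$ and decays within a millimetre. This is the spectrum simulated in Ref.~\cite{HEZ} as a reference point borrowed from the fermionic quintuplet. By Eq.~\eqref{eq:limit}, it is the prediction of the vector model itself.

\subsection{Decay modes below the pion threshold}

Smaller splittings can come from physics at the cutoff $\Lambda$. The operator $(\Phi^\dagger\tau^a\Phi)(\Phi^\dagger\tau^b\Phi)V_\mu^\dagger T^aT^bV^\mu/\Lambda^2$ shifts $M_Q^2$ in proportion to $Q^2$, with either sign. We therefore also treat $\Delta m>0$ as a free parameter, keeping $M_Q-M_0=Q^2\Delta m$.

At small momentum transfer the vertex~\eqref{eq:J} between physical states reduces to the spin-independent current $2p^\alpha$. The widths are then those of the wino~\cite{Ibe} times an isospin factor, which is $3$ for $V^\pm\to V^0$ and $2$ for $V^{\pm\pm}\to V^\pm$. For $m_e\ll\Delta m<m_\pi$,
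\begin{equation}
\Gamma(V^\pm\to V^0e^\pm\nu)=\frac{2G_F^2\Delta m^5}{5\pi^3},\qquad c\tau\simeq2.1~{\rm m}\,\Big(\frac{m_\pi}{\Delta m}\Big)^5 .
\label{eq:ctau}
\end{equation}
The muon mode adds less than $4\%$.

For $\Delta m\le55$~MeV the decay length exceeds $220$~m, so $V^\pm$ is nearly detector-stable. The state $V^{\pm\pm}$ has a decay length below $6$~cm for $\Delta m\ge50$~MeV. For $\Delta m<m_\pi/3$ its pion mode closes and it also becomes long-lived.

\section{Methodology}\label{sec:methods}

\subsection{Pair production}

Drell--Yan production factorizes into a hadronic tensor $W^{ij}$ and a spin-summed pair tensor $H^{ij}$. Since the pair is colourless, $W^{ij}$ contains all QCD corrections and does not depend on the spin of the pair.

We work in the pair rest frame, with invariant mass squared $\hat s=4M^2\gamma^2$ and velocities $\pm\beta\bm n$. Crossing Eq.~\eqref{eq:J} gives the current
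\begin{equation}
j^\alpha=(p_1-p_2)^\alpha\,\epsilon_1\!\cdot\epsilon_2-(p_1\!\cdot\epsilon_2)\,\epsilon_1^\alpha+(p_2\!\cdot\epsilon_1)\,\epsilon_2^\alpha .
\end{equation}
Its helicity components are standard~\cite{Hagiwara}. The two nonzero transverse--transverse amplitudes and the longitudinal--longitudinal one each have size $\beta\sqrt{\hat s}$ and point along $\bm n$. The four mixed amplitudes have size $\gamma\beta\sqrt{\hat s}$ and point along the transverse polarization. With $P^{ij}=\delta^{ij}-n^in^j$, the tensors for a vector, a scalar and a Dirac fermion are
\begin{equation}
H_V=\beta^2\hat s\,(3\,\bm n\bm n+2\gamma^2P),\qquad H_S=\beta^2\hat s\,\bm n\bm n,\qquad H_F=2\hat s\,(\gamma^{-2}\bm n\bm n+P).
\label{eq:H}
\end{equation}
Relative to a triplet, the isospin weights are $1$ for $V^+V^-$, $4$ for $V^{++}V^{--}$, $3$ for $V^\pm V^0$ and $2$ for $V^{\pm\pm}V^\mp$. The neutral-current and charged-current weights each add up to $5$.

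\paragraph*{Sum rule.}
The total cross sections have the form $\int d\hat s\,\Omega(\hat s)R$, with a common function $\Omega$ and $R=\beta\,{\rm tr}H/4\hat s$:
\begin{equation}
R_V=\tfrac14\beta^3(3+4\gamma^2),\qquad R_S=\tfrac14\beta^3,\qquad R_F=\tfrac12\beta(3-\beta^2).
\end{equation}
In terms of $x=4M^2/\hat s=1-\beta^2$ we have $R_F(x)=\sqrt{1-x}\,(1+x/2)$. Differentiation with respect to $x$ verifies that
\begin{equation}
\int_x^1\frac{dx'}{x'^2}R_F(x')=\frac{\beta^3}x,\qquad\int_x^1dx'R_F(x')=\frac{\beta^3(4+x)}5 .
\end{equation}
It follows that $4R_V(x)=\int_x^1dx'\,(2x/x'^2+5/x)R_F(x')$. Setting $x'=4m^2/\hat s$ and integrating over $\hat s$, we obtain
\begin{equation}
\sigma_V(M)=\frac54\int_{M^2}^\infty dm^2\left(\frac{2M^2}{m^4}+\frac5{M^2}\right)\sigma_{\rm wino}(m).
\label{eq:sum}
\end{equation}
Both cross sections are summed over channels. Equation~\eqref{eq:sum} holds to all orders in QCD at leading electroweak order. Inserting the wino values of Table~\ref{tab:wino} gives $\sigma_V$ at NLO+NLL, up to their residual scale dependence.

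\begin{table}[h]
\begin{tabular}{lcccccccccc}
\hline\hline
$m$ [GeV] & 100 & 150 & 200 & 300 & 400 & 600 & 800 & 1000 & 1200 & 1500\\
\hline
$\tilde\chi^+\tilde\chi^-$ & 11600 & 2610 & 903 & 190 & 58.6 & 9.50 & 2.21 & 0.62 & 0.196 & 0.040\\
$\tilde\chi^\pm\tilde\chi^0$ & 22700 & 5180 & 1810 & 387 & 121 & 20.1 & 4.76 & 1.34 & 0.416 & 0.080\\
\hline\hline
\end{tabular}
\caption{Rounded NLO+NLL wino cross sections in fb at $13$~TeV~\cite{Fuks}.}
\label{tab:wino}
\end{table}

\paragraph*{Pointwise bound.}
The symmetric part of $W$ is positive semidefinite. At Born level one of its eigenvalues equals half its trace, and this remains true at $O(\alpha_s)$ by the Lam--Tung relation~\cite{LamTung}. To this accuracy $\bm n\cdot W\cdot\bm n\le\frac12{\rm tr}\,W$, or equivalently ${\rm tr}(PW)\ge\bm n\cdot W\cdot\bm n$. For equal masses and gauge charges, Eq.~\eqref{eq:H} then gives, at every point of the pair phase space,
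\begin{equation}
d\sigma_V\ge(3+2\gamma^2)\,d\sigma_S,\qquad d\sigma_F\ge\frac{2(2-\beta^2)}{\beta^2}\,d\sigma_S .
\label{eq:point}
\end{equation}
From now on $\sigma_S$ refers to a scalar pair with $T^3=\pm1$ and $Y=0$.

\subsection{Event selection for stable tracks}

The ATLAS time-of-flight search~\cite{ATLASToF} uses $\mathcal L=140~{\rm fb}^{-1}$. It selects slow tracks with $0.1<|\eta|<1.05$, $p_T>60$~GeV, and velocity below $0.97$ or $0.98$. Its highest mass bins are open-ended and begin at or below $700$~GeV. At 95\% C.L. it excludes degenerate detector-stable $\tilde\tau_L$ and $\tilde\tau_R$ pairs below $m_{\tilde\tau}=790$~GeV, with samples starting at $400$~GeV. It also excludes wino pairs $\tilde\chi^+\tilde\chi^-$ below $1230$~GeV.

We count only quintuplet events with two oppositely charged tracks of unit charge, the topology of the stau signal. Let $n_c$ be their rate in units of the $V^+V^-$ rate. If $V^{\pm\pm}$ is short-lived, then $n_c=5+2\rho$, where $\rho$ is the ratio of charged-current to neutral-current production. Table~\ref{tab:wino} gives $\rho\simeq2$. We take $\rho=1.5$ to allow for a decrease at large $\hat s$, so that $n_c=8$. If all events containing $V^{\pm\pm}$ are discarded, $n_c=1$.

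Next we need the stau couplings. For $\hat s\gg M_Z^2$ the amplitude is proportional to $g^2T^3_qT^3+g'^2Y_qY$. Summing over chiralities with $t=\tan^2\theta_W=0.30$, the ratio $d\sigma_{\tilde\tau}/d\sigma_S$ is
\begin{equation}
4\Big[\big(\tfrac14+\tfrac t{12}\big)^2+\tfrac7{12}t^2\Big]=0.51\ \ (u\bar u),\qquad
4\Big[\big(\tfrac14-\tfrac t{12}\big)^2+\tfrac16t^2\Big]=0.26\ \ (d\bar d).
\end{equation}
Hence $d\sigma_{\tilde\tau}\le0.52\,d\sigma_S$. By Eq.~\eqref{eq:point}, $V^+V^-$ production exceeds stau production of the same mass by a factor of at least $9$ everywhere in phase space. Masses from $400$ to $790$~GeV are therefore excluded without any information on efficiencies.

\subsection{Signal yield and limits}\label{sec:yield}

To go beyond $790$~GeV we make one assumption about the detector.

\emph{Assumption.} At fixed $\beta$ and $\bm n$, a quintuplet pair with $M>790$~GeV is selected at least as often as a $790$~GeV stau pair. The probabilities are averaged over the boost of the pair and over initial-state radiation.

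This is plausible because the active cuts are on velocities and directions, and because heavier pairs are more central. It is not proved, and we test it in Sec.~\ref{sec:valid}. We assume nothing about how the efficiency depends on $\beta$. As Ref.~\cite{HEZ} does for disappearing tracks, we treat the search as a single counting experiment.

For the neutral-current luminosity we use $\Omega\propto\hat s^{-2}\exp(-\sqrt{\hat s}/2m_0)$. For a pair of mass $m$ this gives
\begin{equation}
\frac{d\sigma}{d\beta}=\frac C{m^2}\,\beta R(\beta)\,e^{-\gamma m/m_0},\qquad C=170~{\rm fb\,TeV^2},\quad m_0=0.3~{\rm TeV}.
\label{eq:lumi}
\end{equation}
With $R=R_F$ it yields $9.3$, $2.22$, $0.62$, $0.19$ and $0.037$~fb at $m=0.6$, $0.8$, $1.0$, $1.2$ and $1.5$~TeV. These match Table~\ref{tab:wino} within $8\%$, and lie below it at high mass.

Define
\begin{equation}
p(\beta)=0.52\,\frac{\mathcal LC}{4m_{\tilde\tau}^2}\,\beta^4e^{-\gamma m_{\tilde\tau}/m_0},\qquad
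q(\beta)=n_c\frac{\mathcal LC}{4M^2}\,(3+2\gamma^2)\,\beta^4e^{-\gamma M/m_0}.
\end{equation}
Let $\varepsilon(\beta)\in[0,1]$ be the unknown stau efficiency, and let $S$ be the selected stau yield at the ATLAS limit. A 95\% $CL_s$ limit cannot exclude fewer than three events~\cite{Read}. Together with Eq.~\eqref{eq:point} and the assumption, this gives
\begin{equation}
\int_0^1\varepsilon\,p\,d\beta\ge S\ge3,\qquad N_V\ge\int_0^1\varepsilon\,q\,d\beta ,
\end{equation}
where $N_V$ is the selected quintuplet yield.

We now minimize $N_V$ over $\varepsilon$ by the standard bathtub argument~\cite{LiebLoss}. Since $4\gamma/(3+2\gamma^2)<0.82$, the ratio $q/p$ decreases with $\beta$ whenever $M-m_{\tilde\tau}>0.25$~TeV. Define $\beta_*$, $N_*$ and $\eta_*$ by
\begin{equation}
\int_{\beta_*}^1p\,d\beta=3,\qquad N_*=\int_{\beta_*}^1q\,d\beta,\qquad\eta_*=\frac{q(\beta_*)}{p(\beta_*)} .
\label{eq:Nstar}
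\end{equation}
The first equation gives $\beta_*=0.76$, and monotonicity gives $\eta_*\ge N_*/3$. The product $[\varepsilon-\theta(\beta-\beta_*)]\,[q-\eta_*p]$ is non-negative for all $\beta$, because both factors are non-negative below $\beta_*$ and non-positive above it. Integrating this product, we find
\begin{equation}
N_V\ \ge\ N_*+\eta_*(S-3)\ \ge\ \frac{N_*}3\,S .
\label{eq:bound}
\end{equation}
A mass is thus excluded when $N_*\ge3$, whatever the values of $\varepsilon(\beta)$ and $S$. Since $q$ decreases with $M$ at each $\beta$, all masses between $790$~GeV and that mass are excluded too.

\subsection{Validation}\label{sec:valid}

We first compare Eq.~\eqref{eq:sum} with the LO simulation of Ref.~\cite{HEZ}. We interpolate Table~\ref{tab:wino} logarithmically and continue it exponentially above $1.5$~TeV. At $M=100$, $300$ and $1000$~GeV the sum rule gives $270$~pb, $3.5$~pb and $6.2$~fb, while the LO values are $190$~pb, $2.4$~pb and $4.2$~fb. The ratio stays between $1.4$ and $1.5$ over more than four orders of magnitude in rate. We adopt $K=1.4$.

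Second, the integral $N_*$ probes $\sqrt{\hat s}\simeq4$--$6$~TeV, where Eq.~\eqref{eq:lumi} is partly an extrapolation. Production at $M=1.8$~TeV probes nearly the same range. With $R=R_V$ and $\rho=1.5$, Eq.~\eqref{eq:lumi} gives a total of $0.040$~fb at that mass, equal to the LO value $0.04$~fb of Ref.~\cite{HEZ}. Our luminosity there does not even include the QCD enhancement.

Third, we apply the whole procedure to charginos, for which the answer is known. We set $n_c=1$ and replace $3+2\gamma^2$ in $q$ by the fermionic factor of Eq.~\eqref{eq:point}. Then $N_*=4.1$ at $1.0$~TeV and $1.9$ at $1.1$~TeV, which gives a limit of $1040$~GeV. The full ATLAS analysis gives $1230$~GeV. In this test the method is conservative by about $15\%$ in mass.

\section{Results}\label{sec:results}

\subsection{Constraints in the $c\tau$--$M_V$ plane}

For disappearing tracks, Ref.~\cite{HEZ} reports the masses $M_{\rm obs}$ and $M_{\rm exp}$ at which the LO yield equals $6.0$ and $3.7$ events, the observed and expected ATLAS limits. We normalize the signal to the inclusive NLO+NLL cross section, as is done for winos in Refs.~\cite{ATLASDT,HEZ}. The observed limit then moves to an LO yield of $6.0/K=4.3$, which lies between the two reported points. Logarithmic interpolation gives
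\begin{equation}
M_{\rm lim}=M_{\rm obs}+\frac{\ln K}{\ln(6.0/3.7)}\,(M_{\rm exp}-M_{\rm obs})=M_{\rm obs}+0.70\,(M_{\rm exp}-M_{\rm obs}).
\label{eq:shift}
\end{equation}
The results are in Table~\ref{tab:limits}. They inherit the $6\%$ accuracy of the recast, which is comparable to this shift.

For detector-stable $V^\pm$, Eq.~\eqref{eq:Nstar} gives
\begin{equation}
\begin{array}{c|ccccc}
M_V~[{\rm TeV}]&1.1&1.2&1.3&1.4&1.5\\ \hline
N_*/n_c&4.35&2.02&0.95&0.46&0.22
\end{array}
\end{equation}
The condition $N_*\ge3$ then excludes masses up to
\begin{equation}
M_V=1.43~{\rm TeV}\quad(n_c=8),\qquad M_V=1.15~{\rm TeV}\quad(n_c=1).
\label{eq:stable}
\end{equation}
The first value assumes a short-lived $V^{\pm\pm}$, as does the $(M_V,c\tau)$ plane of Ref.~\cite{HEZ}. It exceeds the largest mass excluded there by $350$~GeV. The second value needs no assumption about $V^{\pm\pm}$. If the efficiency assumption of Sec.~\ref{sec:yield} failed by a factor of two, both values would drop by about $95$~GeV.

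As a cross-check, we can instead assign the quintuplet the chargino efficiency and require its two-track cross section to stay below $\sigma(\tilde\chi^+\tilde\chi^-)=0.17$~fb, the value at $1230$~GeV. This gives $1.47$ and $1.13$~TeV.

\begin{table}[h]
\begin{tabular}{lcc}
\hline\hline
 & Ref.~\cite{HEZ}: observed (expected) & This work\\
\hline
Radiative spectrum, $\lambda_{HV}=0.01$ & 240--300 & 660\\
Radiative spectrum, $\lambda_{HV}=1$ & no limit & 660\\
$\Delta m=166$~MeV & 630 (675) & 660\\
$\Delta m=140$~MeV & 1075 (1155) & 1130\\
$c\tau=10$~mm & 450 (480) & 470\\
$c\tau=250$~mm & 1080 (1160) & 1135\\
Stable $V^\pm$, short-lived $V^{\pm\pm}$ & not studied & 1430\\
Stable $V^\pm$, any $V^{\pm\pm}$ lifetime & not studied & 1150\\
\hline\hline
\end{tabular}
\caption{Largest excluded $M_V$ in GeV at 95\% C.L. The last two rows rely on the assumption of Sec.~\ref{sec:yield}.}
\label{tab:limits}
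\end{table}

\subsection{Constraints in the $\Delta m$--$M_V$ plane}

At the benchmark $1/\xi=-5$, the predicted splitting falls from $176$~MeV at $M_V=150$~GeV to $168$~MeV at $300$~GeV and $166$~MeV at $630$~GeV. The boundary found in Ref.~\cite{HEZ} passes through $(395~{\rm GeV},200~{\rm MeV})$ and $(630~{\rm GeV},166~{\rm MeV})$. The predicted curve therefore stays in the excluded region until it meets the second of these points. With Eq.~\eqref{eq:shift}, the radiative spectrum is excluded for
\begin{equation}
150~{\rm GeV}<M_V<660~{\rm GeV}.
\end{equation}

At one loop this holds for every $\lambda_{HV}$ and every renormalization scale. The upper end is insensitive to $\xi$ in the range considered. For $1/\xi=0$ the lower end extends to $100$~GeV, where $\Delta m=1.06\,\Delta_0$. The boundary has a slope of about $-9$~GeV per MeV, so the scheme range $\Delta_0=162$--$167$~MeV corresponds to limits of roughly $700$--$650$~GeV.

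Equation~\eqref{eq:stable} applies to small splittings. For $\Delta m\le55$~MeV, two particles with $\beta\gamma\ge1$ both survive $15$~m with probability above $0.87$. We estimate from this that decays in flight lower the limits by about $20$~GeV at most. Masses from $400$~GeV to $1.1$~TeV are thus excluded for all $0<\Delta m\le55$~MeV. The exclusion reaches $1.4$~TeV for $\Delta m\simeq50$--$55$~MeV, where $V^{\pm\pm}$ is short-lived.

For $55~{\rm MeV}<\Delta m<m_\pi$, decays inside the detector matter and we derive no new time-of-flight limit. Equation~\eqref{eq:ctau} maps the upper part of this interval onto the lifetime plane of Ref.~\cite{HEZ}.

\section{Conclusion}\label{sec:conc}

The one-loop splitting of the minimally coupled vector quintuplet is given by Eq.~\eqref{eq:split}. It is finite, independent of the portal coupling and of the renormalization scale, and approaches $166$~MeV at large mass. With this spectrum and the NLO+NLL normalization of Eq.~\eqref{eq:sum}, Run-2 disappearing-track data exclude the model up to $660$~GeV, more than twice the previous reach for small portal coupling. Most of this gain comes from the corrected spectrum.

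When the splitting is a free parameter and $V^\pm$ is detector-stable, the ATLAS time-of-flight search excludes masses up to $1.4$~TeV for a short-lived $V^{\pm\pm}$, and up to $1.1$~TeV otherwise. These two limits rest on a single-bin treatment, a parametrized parton luminosity and the stated assumption on the mass dependence of the efficiency. The chargino test indicates that they are conservative. Decay lengths of tens of metres, and doubly charged tracks, still call for a detector-level study.

\end{document}
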